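# Nonpositive Curvature and Computational Complexity of the Word Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the word problem of a group acting geometrically on a geodesically complete CAT(0) space has Boolean circuits of polynomial size and belongs to NP ∩ coNP. So it is not NP-hard unless NP = coNP. The space is not assumed to be polyhedral or computable. We also solve the word problem for the fundamental group of a closed nonpositively curved manifold in deterministic time $2^{O(n^\alpha)}$ for every $\alpha>0$, and in quasi-polynomial time if the metric is real analytic.

## 1. Introduction

A geodesic metric space is called *CAT(0)* if its triangles are no fatter than Euclidean triangles with the same side lengths. It is *geodesically complete* if every geodesic segment extends to a geodesic line. We call an isometric action *geometric* if the space is proper and the action is proper and cocompact. The classical example is the action of the fundamental group of a closed nonpositively curved manifold on its universal cover (see [BH]).

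A group acting geometrically on a CAT(0) space has at most quadratic Dehn function, so its word problem is in NP. A polynomial bound on the Dehn function cannot by itself give more. Indeed, Birget, Ol'shanskii, Rips and Sapir [BORS] embedded every finitely generated group with word problem in NP into a group with polynomial Dehn function, and such a group can have NP-complete word problem [SBR]. It is natural to ask whether nonpositively curved groups can be equally hard.

Fast algorithms are known when there is additional structure. Cocompactly cubulated groups are biautomatic [NR], and lattices acting on symmetric spaces can be treated by matrix calculations. But CAT(0) groups need not be biautomatic or residually finite [LM].

One can try to contract a loop by Birkhoff's curve shortening process [B]. The difficulty is that a loop of length $n$ may turn by only about $1/n$ per unit of length. To see in which direction it should move, one has to know the metric with a precision depending on $n$. A finite program can store only a fixed approximation, and the metric need not be computable.

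We show that the missing information has polynomial size and does not depend on the word. Moreover, it can be *verified without any access to the space*. Our main result is the following.

**Theorem 1.1.** *Let $G$ act geometrically on a geodesically complete CAT(0) space, and fix a finite generating set of $G$. There exist a polynomial $p$ and deterministic polynomial time algorithms $V$ and $D$ with the following properties.*

1. *For every $n\ge 2$ there is a string $\tau$ of length at most $p(n)$ such that $V$ accepts $(1^n,\tau)$.*
2. *If $V$ accepts $(1^n,\tau)$ and $w$ is a word of length at most $n$, then $D$ accepts $(1^n,\tau,w)$ if and only if $w=1$ in $G$.*

Recall that P/poly is the class of languages having Boolean circuits of polynomial size, and that E is deterministic time $2^{O(n)}$.

**Corollary 1.2.** *Let $H$ be a finitely generated subgroup of a group as in Theorem 1.1.*

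1. *The word problem of $H$ is in $\mathrm{P/poly}\cap\mathrm{NP}\cap\mathrm{coNP}$.*
2. *If it is NP-hard, then $\mathrm{NP}=\mathrm{coNP}$ and $\mathrm{NP}\subseteq\mathrm{P/poly}$.*
3. *If it is not in $\mathrm{P}$, then $\mathrm E\ne\mathrm E^{\mathrm{NP}}$.*

For manifolds the string $\tau$ can be compressed so much that one can search for it.

**Theorem 1.3.** *Let $M$ be a closed connected smooth Riemannian manifold of dimension $d$ and nonpositive sectional curvature. For every $\alpha>0$ the word problem of $\pi_1(M)$ is solvable in deterministic time $2^{O(n^\alpha)}$. If $M$ and its metric are real analytic, it is solvable in deterministic time $2^{O((\log n)^{2d+1})}$.*

These results fall short of showing that every CAT(0) group has word problem in P, in two ways. First, we do not know how to find $\tau$ in polynomial time. Second, we need a polynomial bound on the covering numbers of a ball. This is the only use of geodesic completeness, but the bound is not automatic, since a proper cocompact CAT(0) space can be infinite dimensional [MP].

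The closest earlier work known to us is by Hayashi [H]. He computes geodesics in CAT(0) cube complexes in polynomial time by repeatedly taking midpoints, using a local subroutine for the metric. Our estimate in Lemma 4.2 is of the same kind. Here the space is replaced by a finite table subject to a few inequalities, and we prove that every such table solves the word problem, whether or not it comes from a space. The compression in Theorem 1.3 is the classical entropy estimate for smooth and analytic functions [KT].

## 2. Preliminaries

### 2.1. Spaces with midpoints

A *midpoint map* on a metric space $X$ is a map $\mu:X\times X\to X$ such that $\mu(x,x)=x$ and

$$d(\mu(x,y),\mu(x',y'))\le \tfrac12 d(x,x')+\tfrac12 d(y,y'). \tag{1}$$

In particular $\mu(x,y)$ is at distance at most $\frac12d(x,y)$ from both $x$ and $y$. Geodesic midpoints in a CAT(0) space satisfy (1) by [BH, Proposition II.2.2], and they commute with isometries. More generally, every conical bicombing in the sense of [DL] gives a midpoint map.

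From now on $G$ is a finitely generated group acting geometrically on a space $X$ with a $G$-equivariant midpoint map $\mu$. Fix $o\in X$ and let $B(o,r)$ denote the closed ball. Rescale the metric so that

* every generator of $G$ moves $o$ by at most 1;
* the translates of $B(o,1/2)$ cover $X$.

We shall use the two finite symmetric sets

$$A=\{g\in G: d(o,go)\le 3\},\qquad S=\{g\in G: d(o,go)\le 11\}.$$

All our algorithms contain a list of $S$, with $A$ and the generators marked. They also contain the finitely many equalities in $G$ between products of at most ten elements of $S$. They contain no other information about $G$.

### 2.2. Covering numbers

We say that $X$ has *polynomial covering numbers* if there are constants $C,k$ such that, for every $\varepsilon\in(0,1]$, the ball $B(o,1)$ has an $\varepsilon$-dense subset with at most $C\varepsilon^{-k}$ points. The next lemma is known (see [LN]); we include the short proof.

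**Lemma 2.1.** *If $X$ is CAT(0) and geodesically complete, then it has polynomial covering numbers.*

*Proof.* Since $X$ is proper and cocompact, there is a number $K$ such that every ball $B(x,1)$ has a $\frac12$-dense subset with at most $K$ points.

Let $0<r\le1$. Send $y\in B(x,1)$ to the point of $[x,y]$ at distance $r\,d(x,y)$ from $x$. This map is $r$-Lipschitz by the CAT(0) inequality. Its image is all of $B(x,r)$, because geodesics extend. Hence every ball of radius $r$ is covered by $K$ balls of radius $r/2$.

By induction $B(o,1)$ is covered by $K^j$ balls of radius $2^{-j}$. Choose a point of $B(o,1)$ in each of these balls which meets it. The chosen points form a $2^{1-j}$-dense subset. $\Box$

### 2.3. Rectangular fillings

The following lemma is the usual proof of the quadratic isoperimetric inequality.

**Lemma 2.2.** *Suppose that $a_1\cdots a_n=1$ in $G$, where each $a_i$ is a generator, the inverse of a generator, or 1. There exist $L<2n$ and elements $g_{ij}\in G$, $0\le i\le n$, $0\le j\le L$, such that*

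1. *$g_{iL}=a_1\cdots a_i$ and $g_{i0}=g_{0j}=g_{nj}=1$;*
2. *$g_{ij}^{-1}g_{i+1,j}$ and $g_{ij}^{-1}g_{i,j+1}$ belong to $A$ whenever they are defined.*

*Proof.* For $x\in X$ put $\sigma_x(0)=o$ and $\sigma_x(1)=x$. Define $\sigma_x$ on the other dyadic numbers of $[0,1]$ by

$$\sigma_x\Big(\frac{2j+1}{2^{k+1}}\Big)=\mu\Big(\sigma_x\Big(\frac j{2^k}\Big),\,\sigma_x\Big(\frac{j+1}{2^k}\Big)\Big).$$

Induction on $k$ and (1) give $\sigma_o(t)=o$ and

$$d(\sigma_x(t),\sigma_y(t))\le t\,d(x,y),\qquad d\Big(\sigma_x\Big(\frac j{2^k}\Big),\sigma_x\Big(\frac{j+1}{2^k}\Big)\Big)\le 2^{-k}d(o,x).$$

Let $L$ be the power of 2 with $n\le L<2n$, and put $x_{ij}=\sigma_{a_1\cdots a_io}(j/L)$. Neighbouring points of this array are at distance at most 1.

Choose $g_{ij}$ with $d(g_{ij}o,x_{ij})\le1$. On the boundary of the array we can use the values prescribed in part 1. Neighbouring points $g_{ij}o$ are then at distance at most 3, which is part 2. $\Box$

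## 3. Tables

Let $Z$ be a finite set with a distinguished element $z_*$. The elements of $G\times Z$ will be called *points*. The group $G$ acts on them by left multiplication of the first coordinate. We write $\bar g$ for the point $(g,z_*)$. Points $(g,z)$ and $(h,z')$ are *adjacent* if $g^{-1}h\in S$.

**Definition 3.1.** A *rule* on $Z$ is a function $Z\times S\times Z\to S\times Z$ which takes every triple $(z,1,z)$ to $(1,z)$. If it takes $(z,s,z')$ to $(r,z'')$, we put

$$m\big((g,z),(gs,z')\big)=(gr,z'').$$

Thus $m$ is a $G$-equivariant operation on pairs of adjacent points, and $m(p,p)=p$.

**Definition 3.2.** A *table of precision $N$* consists of a rule and a function $Z\times S\times Z\to\{0,\frac1N,\frac2N,\dots,9\}$. Its value at $(z,s,z')$ is denoted by $\delta((g,z),(gs,z'))$, for any $g\in G$. For non-adjacent points we put $\delta=9$. The table is *valid* if the following conditions hold.

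* **(T1)** $\delta$ is a pseudometric on $G\times Z$.
* **(T2)** $\delta(\bar1,\bar a)\le 3$ for every $a\in A$.
* **(T3)** If the four numbers $\delta(p,q)$, $\delta(p',q')$, $\delta(p,p')$, $\delta(q,q')$ are less than 9, then
$$\delta(m(p,q),m(p',q'))\le\tfrac12\delta(p,p')+\tfrac12\delta(q,q')+\tfrac3N.$$

Notice that $\delta(p,q)<9$ implies that $p$ and $q$ are adjacent, so (T3) makes sense.

**Lemma 3.3.** *Validity of a table can be checked in time polynomial in $|Z|$ and $\log N$.*

*Proof.* All conditions are $G$-invariant, so we can assume that one of the points involved has first coordinate 1. Symmetry of $\delta$, its vanishing on the diagonal and (T2) are checked directly.

The inequality $\delta(p,r)\le\delta(p,q)+\delta(q,r)$ is automatic unless both $p$ and $r$ are adjacent to $q$. This leaves $O(|Z|^3)$ cases.

In (T3) the points $q$ and $p'$ are adjacent to $p$, and $q'$ is adjacent to $q$. This gives $O(|Z|^4)$ cases. Each case involves only products of at most ten elements of $S$. $\Box$

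Now suppose that $Z\subseteq B(o,1)$ and $z_*=o$, and put $\pi(g,z)=gz\in X$. We call a rule *$N$-accurate* if

$$d\big(\pi m(p,q),\,\mu(\pi p,\pi q)\big)\le 1/N$$

for all adjacent points $p,q$.

**Lemma 3.4.** *Every $N$-accurate rule is the rule of a valid table of precision $N$.*

*Proof.* Put

$$\delta(p,q)=\min\Big\{9,\ \frac{\lceil N\,d(\pi p,\pi q)\rceil}{N}\Big\}.$$

Rounding up and truncation preserve the triangle inequality, so $\delta$ is an invariant pseudometric. If $(g,z)$ and $(h,z')$ are not adjacent, then $d(gz,hz')>11-2=9$, so $\delta=9$ as required. Condition (T2) holds by the definition of $A$.

Under the hypothesis of (T3) we have $d(\pi p,\pi p')\le\delta(p,p')$ and $d(\pi q,\pi q')\le\delta(q,q')$. By (1) and accuracy,

$$d(\pi m(p,q),\pi m(p',q'))\le\tfrac12\delta(p,p')+\tfrac12\delta(q,q')+\tfrac2N.$$

Rounding adds at most $1/N$. $\Box$

**Lemma 3.5.** *If $X$ has polynomial covering numbers, then for every $N$ there is a valid table of precision $N$ whose size is bounded by a fixed polynomial in $N$.*

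*Proof.* Let $Z$ be a $1/N$-dense subset of $B(o,1)$ which contains $o$ and has polynomial size. For $z,z'\in B(o,1)$ and $s\in S$, inequality (1) gives

$$d(o,\mu(z,sz'))\le\tfrac12(1+12)=\tfrac{13}2. \tag{2}$$

Given $(z,s,z')\in Z\times S\times Z$, choose $r\in G$ with $r^{-1}\mu(z,sz')\in B(o,1/2)$. By (2) we have $d(o,ro)\le7$, so $r\in S$. Choose $z''\in Z$ within $1/N$ of $r^{-1}\mu(z,sz')$, and send $(z,s,z')$ to $(r,z'')$.

For the triples $(z,1,z)$ use the value $(1,z)$ instead, which is exact. The resulting rule is $N$-accurate, and Lemma 3.4 applies. $\Box$

## 4. Shortening Chains

In this section we fix $n\ge2$ and an *arbitrary* valid table of precision $N=3n^4$. We do not assume that it approximates $X$. Put $\eta=3/N=n^{-4}$.

A *chain* is a sequence of points $c=(c_0,\dots,c_n)$. Its *mesh* is the largest of the numbers $\delta(c_{i-1},c_i)$. If the mesh is at most 4, then $\delta(c_{i-1},c_{i+1})\le8$. So we can define a new chain $Fc$ by

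$$(Fc)_0=c_0,\qquad (Fc)_n=c_n,\qquad (Fc)_i=m(c_{i-1},c_{i+1})\quad(0<i<n).$$

**Lemma 4.1.** *If $c$ has mesh at most 3, then for $0\le t\le n^3$ the chain $F^tc$ is defined and has mesh at most $3+t\eta\le4$.*

*Proof.* It suffices to show that if a chain $c$ has mesh $b\le4$, then $Fc$ has mesh at most $b+\eta$. For $1\le i\le n-2$, condition (T3) gives

$$\delta((Fc)_i,(Fc)_{i+1})\le\tfrac12\delta(c_{i-1},c_i)+\tfrac12\delta(c_{i+1},c_{i+2})+\eta\le b+\eta.$$

At the left end we use $c_0=m(c_0,c_0)$ and get

$$\delta((Fc)_0,(Fc)_1)\le\tfrac12\delta(c_0,c_2)+\eta\le b+\eta.$$

The right end is treated in the same way. $\Box$

The next lemma shows that $F$ brings neighbouring chains very close together.

**Lemma 4.2.** *Let $c,c'$ be chains of mesh at most 3 with $c_0=c'_0$ and $c_n=c'_n$. Suppose that $\delta(c_i,c'_i)\le3$ for all $i$. Then for all $i$*

$$\delta\big((F^{n^3}c)_i,(F^{n^3}c')_i\big)\le 2/n.$$

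*Proof.* Put $u_i(t)=\delta((F^tc)_i,(F^tc')_i)$, so that $u_0(t)=u_n(t)=0$. Suppose that $t<n^3$ and all $u_i(t)$ are less than 9. By Lemma 4.1 we can apply (T3), and

$$u_i(t+1)\le\tfrac12u_{i-1}(t)+\tfrac12u_{i+1}(t)+\eta\qquad(0<i<n). \tag{3}$$

By induction $u_i(t)\le3+t\eta\le4$. Hence (3) holds for all $t<n^3$.

Let $\phi_i=i(n-i)$. Since $\phi_i\le n^2/4$, we have

$$\tfrac12\phi_{i-1}+\tfrac12\phi_{i+1}=\phi_i-1\le\Big(1-\frac4{n^2}\Big)\phi_i.$$

Also $u_i(0)\le3\phi_i$. So (3) gives, by another induction,

$$u_i(t)\le3\Big(1-\frac4{n^2}\Big)^t\phi_i+t\eta.$$

For $t=n^3$ the right side is at most $\frac34n^2e^{-4n}+\frac1n\le\frac2n$. $\Box$

**Lemma 4.3.** *Suppose that $a_1\cdots a_n=1$ as in Lemma 2.2, and let $c_i=\overline{a_1\cdots a_i}$. Then every point of $F^{n^3}c$ has its first coordinate in $S$.*

*Proof.* Take the elements $g_{ij}$ from Lemma 2.2, and let $c^j$ be the chain $(\bar g_{0j},\dots,\bar g_{nj})$. By (T2) and invariance of $\delta$, every pair $c^j,c^{j+1}$ satisfies the hypotheses of Lemma 4.2.

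The chain $c^0$ is constant, so it is fixed by $F$. The chain $c^L$ is $c$. By the triangle inequality,

$$\delta\big(\bar1,(F^{n^3}c)_i\big)\le L\cdot\frac2n<4.$$

Hence $(F^{n^3}c)_i$ is adjacent to $\bar 1$. $\Box$

The filling from Lemma 2.2 is used only in this proof. The algorithm below never has to find it.

## 5. Solving the Word Problem

The algorithm $D$ receives $n$, a rule and a word $w$ of length at most $n$. It adds letters equal to 1 so that $w=a_1\cdots a_n$.

A chain with points $(g_i,z_i)$ and $g_0=1$ is stored as the list of the $z_i$ and of the increments $s_i=g_{i-1}^{-1}g_i$. Initially $z_i=z_*$ and $s_i=a_i$. The following two steps are repeated $n^3$ times.

1. For every $0<i<n$, reject if $s_is_{i+1}\notin S$. Otherwise let $(r_i,z_i')$ be the value of the rule at $(z_{i-1},s_is_{i+1},z_{i+1})$, and put $e_i=s_i^{-1}r_i$. Put $e_0=e_n=1$, $z_0'=z_0$ and $z_n'=z_n$.
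2. Put $s_i'=e_{i-1}^{-1}s_ie_i$ for $1\le i\le n$. Reject if some $s_i'$ is not in $S$. Otherwise replace all $s_i,z_i$ by $s_i',z_i'$.

Finally $D$ computes the products $s_1\cdots s_i$ one after another, and rejects as soon as one of them is not in $S$. It accepts if they all lie in $S$ and the last one is 1.

Altogether $D$ makes $O(n^4)$ evaluations of the rule and $O(n^4)$ operations in a fixed finite subset of $G$.

**Lemma 5.1.** *(1) If $D$ accepts $w$ with any rule, then $w=1$ in $G$.*

*(2) If the rule belongs to a valid table of precision $3n^4$ and $w=1$ in $G$, then $D$ accepts $w$.*

*Proof.* Since $e_0=e_n=1$, Step 2 does not change the product $s_1\cdots s_n$. This proves (1).

For (2), notice that $g_ie_i=g_{i-1}r_i$. So the two steps replace the stored chain $c$ by $Fc$. The initial chain has mesh at most 3 by (T2). By Lemma 4.1, points whose indices differ by 1 or 2 remain adjacent during all $n^3$ rounds. Therefore $D$ does not reject in these rounds.

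By Lemma 4.3 all the final products $s_1\cdots s_i$ belong to $S$. The last of them equals $w=1$. $\Box$

Together with Lemma 2.1, the following statement implies Theorem 1.1.

**Theorem 5.2.** *The conclusion of Theorem 1.1 holds for every finitely generated group acting geometrically on a space which has polynomial covering numbers and an equivariant midpoint map.*

*Proof.* Let $V$ check that $\tau$ is a valid table of precision $3n^4$, and let $D$ use the rule of this table. By Lemma 3.3 the algorithm $V$ works in polynomial time. Property 1 follows from Lemma 3.5, and property 2 follows from Lemma 5.1. $\Box$

*Proof of Corollary 1.2.* The generators of $H$ are fixed words in the generators of $G$, so it suffices to consider $H=G$.

(1) For each $n$ fix a string accepted by $V$ and build it into a circuit simulating $D$. This gives circuits of polynomial size.

A nondeterministic machine can guess $\tau$, check it by $V$ and then run $D$. Some branch passes the check, and every branch which passes it gives the correct answer. So both the word problem and its complement are in NP.

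(2) This follows from (1), since P/poly and NP ∩ coNP are closed under polynomial time reductions.

(3) With an NP oracle one can construct, bit by bit, the lexicographically first shortest string $\tau_n$ such that $V$ accepts $(1^n,\tau_n)$. This takes time polynomial in $n$. Hence the problem of finding the $i$-th symbol of $\tau_n$, with $n$ and $i$ written in binary, is in $\mathrm E^{\mathrm{NP}}$. If $\mathrm E^{\mathrm{NP}}=\mathrm E$, then $\tau_n$ is computable in time polynomial in $n$, and the word problem is in P. $\Box$

**Remark.** Theorem 5.2 also applies to a cocompact, locally finite CAT(0) polyhedral complex which is not geodesically complete. Indeed, a ball meets only finitely many cells, so its covering numbers are polynomial.

## 6. Manifolds

In this section we prove Theorem 1.3. By Lemma 5.1(1), an incorrect rule never makes $D$ accept a nontrivial word. So it is enough to produce a short list of rules which contains an accurate one, and to run $D$ with every rule on the list.

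Let $X$ be the universal cover of $M$, rescaled as in Section 2.1, and let $G=\pi_1(M)$. By the Cartan–Hadamard theorem, the map $(x,v)\mapsto(x,\exp_xv)$ is a diffeomorphism from $TX$ onto $X\times X$. Hence

$$\mu(x,y)=\exp_x\big(\tfrac12\exp_x^{-1}y\big)$$

is smooth, and it is analytic if the metric is.

Identify $X$ with $\mathbb R^d$ by means of $\exp_o$ and an orthonormal basis. Then $B(o,r)$ is the Euclidean ball of radius $r$ about 0. There is a constant $C$ such that $d(x,y)\le C|x-y|$ on $B(o,1)$.

Let $N=3n^4$ and $Q=C_1N$. Here $C_1$ is an integer independent of $n$ and so large that

$$\frac{1+\sqrt d}{Q}\le\min\Big\{\frac14,\ \frac1{CN}\Big\}. \tag{4}$$

Put $Z=B(o,1)\cap\frac1Q\mathbb Z^d$ and $z_*=0$.

Divide $[-1,1]^{2d}$ into equal cubes of side $h$. We assign common boundary points to one of the cubes by a fixed convention. A *description of degree $k$* specifies, for each $s\in S$ and each cube, an element $r\in S$ and a polynomial map $P:\mathbb R^{2d}\to\mathbb R^d$ of degree at most $k$ with rational coefficients.

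A description defines a rule as follows. Given $(z,s,z')$, take the pair $r,P$ belonging to $s$ and to the cube of $(z,z')$. Round $P(z,z')$ to a point $z''\in\frac1Q\mathbb Z^d$, and return $(r,z'')$. If $z''\notin Z$, use $0$ in its place. On the triples $(z,1,z)$ return $(1,z)$. This rule can be evaluated in time polynomial in $\log n$ and in the length of the description.

**Lemma 6.1.** *For every fixed $k$, some description of length $O(n^{8d/(k+1)}\log n)$ defines an $N$-accurate rule. In the analytic case, some description of length $O((\log n)^{2d+1})$ does so.*

*Proof.* Consider the finitely many smooth maps

$$f_{s,r}(x,y)=r^{-1}\mu(x,sy),\qquad s,r\in S.$$

Only the cubes meeting $B(o,1)\times B(o,1)$ matter. Take such a cube, a point $(x,y)$ of the intersection, and $s\in S$. By (2) there is $r\in S$ with $f_{s,r}(x,y)\in B(o,1/2)$. If $h$ is smaller than a fixed constant, then $f_{s,r}$ takes the whole cube into $B(o,3/4)$.

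Suppose that $|P-f_{s,r}|\le1/Q$ on the cube. By (4), the rounded value of $P$ then belongs to $Z$, and its distance in $X$ from the value of $f_{s,r}$ is at most $1/N$. So the rule is $N$-accurate. It remains to find such polynomials and to count bits.

We write polynomials in affine coordinates which turn the cube into $[-1,1]^{2d}$, and start with the Taylor polynomial of $f_{s,r}$ at the centre.

*The smooth case.* For fixed $k$ the Taylor polynomial of degree $k$ has bounded coefficients and error $O(h^{k+1})$. So we can choose $h$ with $1/h=O(Q^{1/(k+1)})$ and error at most $1/(2Q)$. Rounding each coefficient to $O(\log Q)$ binary digits adds an error of at most $1/(2Q)$.

There are $O(h^{-2d})$ cubes, each with a bounded number of coefficients. The total length is

$$O(Q^{2d/(k+1)}\log Q)=O(n^{8d/(k+1)}\log n).$$

*The analytic case.* The maps $f_{s,r}$ extend to bounded holomorphic maps on a fixed complex neighbourhood of $[-1,1]^{2d}$. Fix a sufficiently small $h$, independent of $n$. By Cauchy's estimates, the Taylor coefficients of total degree $j$ are $O(4^{-j})$. So the error of the polynomial of degree $k$ is $O(2^{-k})$, and we can take $k=O(\log Q)$.

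Now the number of cubes is bounded. There are $O((\log Q)^{2d})$ coefficients, and $O(\log Q)$ binary digits for each of them suffice. The total length is $O((\log n)^{2d+1})$. $\Box$

*Proof of Theorem 1.3.* In the smooth case choose $k$ with $8d/(k+1)<\alpha$. Given a word $w$ of length $n$, enumerate all descriptions whose length does not exceed the corresponding bound of Lemma 6.1. Run $D$ on $w$ with the rule of each description, and accept if at least one run accepts.

If $w\ne1$, no run accepts, by Lemma 5.1(1). Suppose that $w=1$. By Lemmas 6.1 and 3.4, one of the rules belongs to a valid table of precision $3n^4$. The corresponding run accepts by Lemma 5.1(2).

The number of runs is $2^{O(n^\alpha)}$ in the smooth case and $2^{O((\log n)^{2d+1})}$ in the analytic case. Each run takes polynomial time. $\Box$
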